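\documentclass[a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Med}{Med}

\begin{document}

\title{The ABC-problem for the median function: meshed graphs, arbitrary graphs, and hardness of recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The median function of a graph selects the vertices whose total distance to a given profile is smallest. A graph is an ABC-graph if no other consensus function satisfies Anonymity (A), Betweenness (B), and Consistency (C). It is an ABCT-graph if this holds after adding an axiom (T) on triangles. B\'en\'eteau, Chalopin, Chepoi, and Vax\`es (2022) proved that modular graphs with $G^2$-connected medians are ABC-graphs and that graphs with connected medians are ABCT-graphs. In this paper, we remove the connectivity assumptions: all modular graphs are ABC-graphs and all meshed graphs (in particular, weakly modular, bridged, and chordal graphs) are ABCT-graphs. We then show that a weighted version of the triangle axiom, together with (A), (B), and (C), characterizes the median function on \emph{every} connected graph, and that no axiom on profiles of bounded length can do so. Finally, we prove that almost all graphs are ABC-graphs and that recognizing ABC-graphs is decidable but co-NP-hard, already for bridged graphs.
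\end{abstract}

\maketitle

\section{Introduction}

Suppose that finitely many agents are located at vertices of a connected graph $G$ and have to agree on a common location. The list $\pi$ of their positions is a \emph{profile}, and a rule assigning a nonempty set of vertices to each profile is a \emph{consensus function}. A classical example is the \emph{median function} $\Med$, which returns the vertices with the smallest sum of distances to the agents. When the vertices are rankings, this is Kemeny's rule, whose axiomatic study goes back to Young and Levenglick~\cite{YoLe}.

On every graph, $\Med$ satisfies three axioms called Anonymity (A), Betweenness (B), and Consistency (C). McMorris, Mulder, and Roberts~\cite{McMoMuRo} proved that they determine $\Med$ on cube-free median graphs, and Mulder and Novick~\cite{MuNo} extended this to all median graphs. McMorris, Mulder, Novick, and Powers~\cite{McMoMuNoPo} found other graphs with this property, now called \emph{ABC-graphs}, and showed that $K_n$, $n\ge 3$, is not one of them. Their \emph{ABC-problem} asks which graphs are ABC-graphs, and which further axioms single out $\Med$ on the remaining graphs.

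To our knowledge, the strongest results on these questions are due to B\'en\'eteau, Chalopin, Chepoi, and Vax\`es~\cite{ABCT}. They proved that a modular graph is an ABC-graph provided that its median sets are connected in the square $G^2$. They also introduced an axiom (T) on triangles and proved that (A), (B), (C), and (T) determine $\Med$ on the graphs whose median sets are connected, i.e., that these graphs are \emph{ABCT-graphs}. Their proofs compare vertices at distance at most 2 and conclude by the unimodality theorems of~\cite{BaCh,GpConMed}, so the connectivity of median sets is essential to their method. They tentatively conjectured that the modular graphs with $G^2$-connected medians are the only ABC-graphs. They also left open whether ABC-graphs are bipartite or modular, whether bridged and chordal graphs are ABCT-graphs, and whether being an ABC-graph or an ABCT-graph is decidable.

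In this paper, we answer these questions. First, we show how to compare vertices at any distance, which makes unimodality unnecessary. We deduce that all meshed graphs are ABCT-graphs and that all modular graphs are ABC-graphs (Theorem~\ref{th-meshed}). Since graphs with connected medians are meshed, this contains both results of~\cite{ABCT} quoted above, and it disproves the conjecture. Modularity is not necessary either: almost all graphs are ABC-graphs, and some bipartite ABC-graphs are not modular. Second, we give one additional axiom, on profiles with at most three distinct vertices, which characterizes $\Med$ on all connected graphs (Theorem~\ref{th-all}). The multiplicities in this axiom cannot be bounded (Proposition~\ref{prop-bounded}). Finally, we prove that the recognition of finite ABC-graphs is decidable (Theorem~\ref{th-decidable}) and co-NP-hard (Theorem~\ref{th-hard}). Thus, unless $\mathrm{P}=\mathrm{NP}$, ABC-graphs have no characterization that can be tested in polynomial time.

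\section{Preliminaries}

\subsection{Graphs}
Graphs $G=(V,E)$ are simple and connected. They may be infinite, except in Section~\ref{sec:recognition}. Adjacency is denoted by $\sim$ and the shortest-path distance by $d$. We set $I(u,v)=\{w: d(u,w)+d(w,v)=d(u,v)\}$ and $I^\circ(u,v)=I(u,v)\setminus\{u,v\}$. A \emph{median} of a triplet $u,v,w$ is a vertex of $I(u,v)\cap I(v,w)\cap I(w,u)$. The \emph{cone} over a graph is obtained by adding a vertex, the \emph{apex}, adjacent to all other vertices.

\subsection{Classes of graphs}
A graph is \emph{modular} if each triplet has a median; such a graph is bipartite. A graph is \emph{bridged} if it has no isometric cycle of length greater than 3. A graph is \emph{meshed} if, for each vertex $z$, any two vertices $u,v$ at distance 2 have a common neighbor $w$ with $2d(z,w)\le d(z,u)+d(z,v)$.

We use the following known facts. Modular graphs and bridged graphs belong to the class of weakly modular graphs, and weakly modular graphs are meshed~\cite{CCHO}. Graphs with connected medians are meshed~\cite{BaCh}. Meshed graphs satisfy the \emph{triangle condition} TC~\cite{CCHO}: if $u\sim v$ and $d(z,u)=d(z,v)$, then some common neighbor of $u$ and $v$ is closer to $z$ than they are. We also need the following observation from~\cite{BaCh}.

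\begin{lemma}\label{lem-convex}
For any vertices $u,v,z$ of a meshed graph, the function $d(z,\cdot)$ is convex along some shortest $(u,v)$-path.
\end{lemma}

\begin{proof}
Take a shortest $(u,v)$-path minimizing the sum of the distances from its vertices to $z$. If convexity failed at an inner vertex, meshedness would allow us to replace this vertex by one closer to $z$.
\end{proof}

\subsection{Axioms}
For a profile $\pi=(x_1,\ldots,x_n)$, let $F_\pi(v)=\sum_i d(v,x_i)$, and let $\Med(\pi)$ be the set of minimizers of $F_\pi$. We consider the following axioms on a consensus function $L$; the last two were introduced in~\cite{ABCT}.
\begin{itemize}
\item[(A)] \emph{Anonymity:} $L(\pi)$ does not depend on the order of the entries of $\pi$.
\item[(B)] \emph{Betweenness:} $L(u,v)=I(u,v)$ for all $u,v\in V$.
\item[(C)] \emph{Consistency:} if $L(\pi)$ and $L(\rho)$ intersect, then $L$ maps the concatenation of $\pi$ and $\rho$ to $L(\pi)\cap L(\rho)$.
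\item[(T)] \emph{Triangle:} $L(u,v,w)=\{u,v,w\}$ for each triangle $uvw$.
\item[(T$^-$)] \emph{Weak triangle:} for each triangle $uvw$, the set $L(u,v,w)$ contains all or none of $u,v,w$.
\end{itemize}
The function $\Med$ satisfies all of them. An \emph{ABC-function} is a consensus function satisfying (A), (B), (C), and $G$ is an \emph{ABC-graph} if $\Med$ is its only ABC-function. The same terminology applies to other lists of axioms.

Following Young~\cite{Young}, we view profiles as vectors. By (A), a profile is a formal sum $\pi=\sum_z\pi(z)z$ and concatenation is addition. By (C), $L(k\pi)=L(\pi)$ for each integer $k\ge1$. Hence $L$ extends by homogeneity to all finitely supported vectors with nonnegative rational coordinates, with $L(0)=V$, and (C) remains valid. From now on, all such vectors are called profiles. We write $\pi(X)=\sum_{z\in X}\pi(z)$ and $|\pi|=\pi(V)$. Note that $L(v)=L(2v)=\{v\}$ by (B).

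\section{ABC(T)-graphs}

In this section, we prove that meshed graphs are ABCT-graphs, and we use the method to find new ABC-graphs. Throughout, $L$ is an ABC-function on a graph $G$.

\subsection{Properties of ABC-functions}
The first lemma is taken from~\cite[Section 3.1]{ABCT}. We recall its proof in the present notation.

\begin{lemma}\label{lem-basic}
Let $\pi$ and $\rho$ be profiles and let $t>0$ be rational.
\begin{enumerate}[(1)]
\item If $x\in L(\pi+tz)$, then $x\in L(\pi+tx)\subseteq L(\pi+tz)$. Consequently, $x\in L(\pi+\rho)$ implies $x\in L(\pi+|\rho|x)$.
\item If $x\in L(u+v+x)$, then $I(x,u)\cap I(x,v)=\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $y\in L(\pi+tx)$. Applying (B) and (C) to both sides of $(\pi+tz)+t(x+y)=(\pi+tx)+t(z+y)$ gives $L(\pi+tz)\cap I(x,y)=L(\pi+tx)\cap I(z,y)$. This set contains $x$ and $y$, which proves the first assertion. The second follows by iteration.

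(2) Let $y\in I(x,u)\cap I(x,v)$. In the identity $(u+v+x)+(x+y)=(u+x)+(v+x)+y$, the value of $L$ on the left contains $x$ and its value on the right is $\{y\}$.
\end{proof}

By (C), each set $K_u=\{\pi: u\in L(\pi)\}$ is a convex cone. For $u\neq v$, let $S_{uv}$ be the rational vector space spanned by $K_u\cap K_v$. By (B), it contains $x+y$ whenever $u,v\in I(x,y)$. In particular, $u+v\in S_{uv}$.

\begin{lemma}\label{lem-span}
If a profile $\pi$ belongs to $S_{uv}$, then $u\in L(\pi)$ if and only if $v\in L(\pi)$.
\end{lemma}

\begin{proof}
We have $\pi+\beta=\alpha$ for some $\alpha,\beta\in K_u\cap K_v$. If $L(\pi)$ contains $u$ or $v$, then $u,v\in L(\alpha)=L(\pi)\cap L(\beta)$.
\end{proof}

\subsection{Fair pairs}
Let $u\ne v$. A profile $\pi$ is \emph{balanced} for $(u,v)$ if $F_\pi(u)=F_\pi(v)$. The pair $(u,v)$ is \emph{fair} if $L(\pi)$ contains both or none of $u,v$ for each balanced profile $\pi$.

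\begin{lemma}\label{lem-fair}
Let $(u,v)$ be a fair pair. If $u\in L(\pi)$ and $F_\pi(v)\le F_\pi(u)$, then $F_\pi(v)=F_\pi(u)$ and $v\in L(\pi)$. In particular, if all pairs are fair, then $L=\Med$.
\end{lemma}

\begin{proof}
Let $t=(F_\pi(u)-F_\pi(v))/d(u,v)$. The profile $\pi+tu$ is balanced, and $L(\pi+tu)=\{u\}$ if $t>0$. Hence $t=0$ and $v\in L(\pi)$. For the last assertion, apply this to any $u\in L(\pi)$ and $v\in\Med(\pi)$.
\end{proof}

Fix a pair $(u,v)$ and let $k=d(u,v)$. With each vertex $z$ we associate the profile
\[
\hat z=z+\frac{d(u,z)}{k}\,u+\frac{d(v,z)}{k}\,v .
\]
It is balanced, since $F_{\hat z}(u)=F_{\hat z}(v)=d(u,z)+d(v,z)$. For each balanced profile $\pi$ we have
\begin{equation}\label{eq-sum}
\sum_z\pi(z)\hat z=\pi+\frac{F_\pi(u)}{k}(u+v)\equiv\pi \pmod{S_{uv}}.
\end{equation}
If $u\in I(z,v)$, then $\hat z=(z+v)+\frac{d(u,z)}{k}(u+v)\in S_{uv}$, and the case $v\in I(z,u)$ is symmetric. We start with $k=1$, which was treated in~\cite[Section 3.2]{ABCT}, and we follow the argument given there.

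\begin{lemma}[\cite{ABCT}]\label{lem-edges}
If $G$ satisfies TC and $L$ satisfies \textup{(T$^-$)}, then all pairs of adjacent vertices are fair.
\end{lemma}

\begin{proof}
Let $u\sim v$. By \eqref{eq-sum} and Lemma~\ref{lem-span}, it suffices to prove that $u,v\in L(u+v+z)$ whenever $d(z,u)=d(z,v)$. Suppose that $L(u+v+z)$ contains a vertex $x\notin\{u,v\}$. By Lemma~\ref{lem-basic}, $x\in L(u+v+x)$ and $I(x,u)\cap I(x,v)=\{x\}$. Hence $d(x,u)=d(x,v)$, and $x\sim u,v$ by TC. By (T$^-$), we get $u,v\in L(u+v+x)\subseteq L(u+v+z)$. Thus $L(u+v+z)$ always meets $\{u,v\}$. In particular, $u,v,w\in L(u+v+w)$ for each triangle $uvw$.

Now let $w$ be a common neighbor of $u$ and $v$ closer to $z$. Consider the identity $(u+v+z)+(u+w)=(u+v+w)+(u+z)$. The value of $L$ on the right contains $u$ and $w$. By (C), if $L(u+v+z)$ contains one of $u,w$, then it contains both. The same holds for $v,w$, and the result follows.
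\end{proof}

We turn to the induction on $k$. For a balanced profile $\rho$, set
\[
\mu(\rho)=\min_{w\in I^\circ(u,v)}F_\rho(w)-F_\rho(u),
\]
with $\mu(\rho)=+\infty$ if $k=1$. For $k\ge2$ the minimum is attained, because $F_\rho$ takes finitely many values on $I(u,v)$. We say that $(u,v)$ is \emph{confining} with constant $N>0$ if $x\in L(x+N(u+v))$ implies $x\in I(u,v)$.

\begin{lemma}\label{lem-confine}
Suppose that $(u,v)$ is confining with constant $N$ and that all pairs at distance less than $k$ are fair. Let $\rho\ne0$ be a balanced profile and let $\rho^+=\rho+N|\rho|(u+v)$.
\begin{enumerate}[(1)]
\item If $\mu(\rho)\ge0$, then $L(\rho^+)$ meets $\{u,v\}$.
\item If $\mu(\rho)=0$, then $\rho\in S_{uv}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in L(\rho^+)$, then $x\in L(x+N(u+v))$ by Lemma~\ref{lem-basic}(1). Hence $L(\rho^+)\subseteq I(u,v)$. On this interval, $F_{\rho^+}-F_\rho$ is constant. Suppose that $\mu(\rho)\ge0$. If $L(\rho^+)$ contains a vertex $w\in I^\circ(u,v)$, then it contains $u$ and $v$, by Lemma~\ref{lem-fair} applied to $(w,u)$ and $(w,v)$. This proves (1).

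If $\mu(\rho)=0$, pick $w\in I^\circ(u,v)$ with $F_\rho(w)=F_\rho(u)$. By (1) and Lemma~\ref{lem-fair}, $w\in L(\rho^+)$, and therefore $u,v\in L(\rho^+)$. Thus $\rho^+$ and $\rho$ belong to $S_{uv}$.
\end{proof}

The next lemma is the main step. It handles the profiles for which both $u$ and $v$ are strictly better than all vertices between them.

\begin{lemma}\label{lem-step}
Suppose that $(u,v)$ is confining and that all pairs at distance less than $k$ are fair. If each vertex $z$ satisfies $\hat z\in S_{uv}$ or $\mu(\hat z)\le0$, then $(u,v)$ is fair.
\end{lemma}

\begin{proof}
Let $\pi\neq0$ be a balanced profile such that $L(\pi)$ meets $\{u,v\}$. By Lemma~\ref{lem-span}, it suffices to show that $\pi\in S_{uv}$. Lemma~\ref{lem-fair} gives $\mu(\pi)\ge0$, and by Lemma~\ref{lem-confine}(2) we may assume that $\mu(\pi)>0$.

We assert that for each vertex $z$ there is a rational $t_z\ge0$ with $\hat z+t_z\pi\in S_{uv}$. If $\hat z\in S_{uv}$, take $t_z=0$. Otherwise $\mu(\hat z)\le0$. The function $t\mapsto\mu(\hat z+t\pi)$ is then the minimum of finitely many affine functions with rational coefficients, and their slopes are at least $\mu(\pi)>0$. Hence it vanishes at some rational $t_z\ge0$, and Lemma~\ref{lem-confine}(2) proves the assertion.

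Multiplying by $\pi(z)$, summing over $z$, and using \eqref{eq-sum}, we obtain
\[
\Bigl(1+\sum_z\pi(z)t_z\Bigr)\pi\in S_{uv}.
\]
The coefficient is positive, so $\pi\in S_{uv}$.
\end{proof}

\subsection{Meshed graphs are ABCT-graphs}
Both hypotheses on $(u,v)$ in Lemma~\ref{lem-step} can be derived from Lemma~\ref{lem-convex}.

\begin{theorem}\label{th-meshed}
Every meshed graph is an ABCT-graph and an ABCT$^-$-graph. In particular, this holds for weakly modular, bridged, and chordal graphs, and every modular graph is an ABC-graph.
\end{theorem}

\begin{proof}
Since (T) implies (T$^-$), it suffices to consider an ABCT$^-$-function $L$. We prove by induction on $k=d(u,v)$ that each pair $(u,v)$ is fair. For $k=1$, this is Lemma~\ref{lem-edges}. Let $k\ge2$.

We first show that $(u,v)$ is confining with constant $k$. Let $x\notin I(u,v)$ and $\pi=x+k(u+v)$. By Lemma~\ref{lem-fair} and the induction hypothesis, it suffices to find a vertex $y$ with $d(x,y)<k$ and $F_\pi(y)<F_\pi(x)$. If $d(x,u)<k$, take $y=u$, since
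\[
F_\pi(u)=d(x,u)+k^2<k(k+1)\le F_\pi(x).
\]
Otherwise $d(u,x)\ge d(u,v)$. Let $y$ be the neighbor of $x$ on a shortest $(x,v)$-path along which $d(u,\cdot)$ is convex. Then $d(u,y)\le d(u,x)$ and $d(v,y)=d(v,x)-1$. Therefore $F_\pi(y)\le F_\pi(x)+1-k<F_\pi(x)$.

Next, let $z$ be any vertex, and let $w$ be the neighbor of $u$ on a shortest $(u,v)$-path along which $d(z,\cdot)$ is convex. Then $w\in I^\circ(u,v)$ and
\[
F_{\hat z}(w)\le\frac{(k-1)d(u,z)+d(v,z)}{k}+\frac{d(u,z)+(k-1)d(v,z)}{k}=F_{\hat z}(u).
\]
Hence $\mu(\hat z)\le0$, and $(u,v)$ is fair by Lemma~\ref{lem-step}.

By Lemma~\ref{lem-fair}, $L=\Med$. Finally, a modular graph is meshed and has no triangles, so (T) is vacuous for it.
\end{proof}

\begin{remark}
Modular graphs need not have $G^2$-connected medians (see also~\cite{GpConMed}). The covering graph of the lattice of subspaces of $\mathbb{F}_2^3$ is modular, since this lattice is modular. Let $\pi$ consist of the 14 subspaces of dimension 1 or 2. Then $F_\pi$ equals 21 at the top and at the bottom of the lattice, and 27 elsewhere. So $\Med(\pi)$ consists of two vertices at distance 3, and this ABC-graph is a counterexample to the conjecture of~\cite{ABCT}.
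\end{remark}

\subsection{ABC-graphs that are not modular}
Although $K_3$ is not an ABC-graph, the surroundings of a triangle may force (T$^-$). Call the side $uv$ of a triangle $uvw$ \emph{braced} if $w$ is one of three pairwise nonadjacent common neighbors of $u$ and $v$.

\begin{corollary}\label{cor-random}
A meshed graph in which each triangle has two braced sides is an ABC-graph. In particular, $K_{1,3,3}$ is an ABC-graph, and the proportion of ABC-graphs among the graphs on $n$ labeled vertices tends to $1$.
\end{corollary}

\begin{proof}
If $w,w',w''$ are pairwise nonadjacent common neighbors of $u$ and $v$, then $2w=(w+w')+(w+w'')-(w'+w'')\in S_{uv}$. By Lemma~\ref{lem-span}, $L(u+v+w)$ contains both or none of $u,v$. Two braced sides therefore give (T$^-$), and Theorem~\ref{th-meshed} applies.

The graph $K_{1,3,3}$ is a cone, hence meshed, and in each triangle the two sides at the apex are braced. In a uniformly random graph, the following holds with probability tending to 1: for all disjoint sets $X,Y$ with $|X\cup Y|\le4$, some other vertex is adjacent to all of $X$ and to none of $Y$. Then all sides of all triangles are braced. Moreover, any three vertices have a common neighbor, so the graph is meshed.
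\end{proof}

Modularity is not necessary in the bipartite case either.

\begin{proposition}\label{prop-bipartite}
Let $G$ be obtained from $K_4$ by subdividing each edge once and adding a vertex $o$ adjacent to the six subdivision vertices. Then $G$ is a bipartite ABC-graph that is not modular.
\end{proposition}

\begin{proof}
Let $X=\{a,b,c,c'\}$ be the vertex set of $K_4$. By inspection, the triplets without a median are exactly those formed by three distinct vertices of $X$. Let $L$ be an ABC-function. Since $G$ is bipartite, adjacent pairs are fair by Lemma~\ref{lem-edges}.

Let $d(u,v)\ge2$ and suppose that the triplet $u,v,z$ has a median $w$. If $z\in L(z+2(u+v))$, then $z\in L(u+v+z)$ by (C), so $z=w\in I(u,v)$ by Lemma~\ref{lem-basic}(2). Also, $\hat z\in S_{uv}$ if $w\in\{u,v\}$, and otherwise $\mu(\hat z)\le0$ because $d(z,w)\le\min\{d(z,u),d(z,v)\}$. By Lemma~\ref{lem-step}, a pair not contained in $X$ is therefore fair as soon as all pairs at smaller distance are fair. In particular, the pairs $(x,o)$ with $x\in X$ are fair, and by symmetry it remains to treat $(a,b)$.

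The median set of $a+b+c+o$ consists of $a,b,c,o$ and the three subdivision vertices between $a,b,c$. The median set of $a+b+c+c'+o$ is $X\cup\{o\}$. Every other vertex forms a fair pair with $o$, so $L$ agrees with $\Med$ on these two profiles by Lemma~\ref{lem-fair}. Hence their difference $c'$ belongs to $S_{ab}$. By symmetry, $c\in S_{ab}$ and $b\in S_{ac}$. Thus $\hat c\in S_{ab}$. Moreover, $c\notin L(c+2(a+b))$, since otherwise $L(a+b+c)=\{c\}$ although $a+b+c\in S_{ac}$. The same holds for $c'$, so $(a,b)$ is fair by Lemma~\ref{lem-step}.
\end{proof}

\section{Arbitrary graphs}

In this section, we characterize $\Med$ with no assumption on the graph, and we show that the additional axiom must involve arbitrarily long profiles.

\subsection{An axiom for weighted triplets}
The following strengthening of (T$^-$) is clearly satisfied by $\Med$.
\begin{itemize}
\item[(T$^*$)] \emph{Weighted triplet:} for any vertices $u,v,w$ and any profile $\pi$ supported on $\{u,v,w\}$ with $F_\pi(u)=F_\pi(v)$, the set $L(\pi)$ contains both or none of $u,v$.
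\end{itemize}

\begin{theorem}\label{th-all}
Every connected graph is an ABCT$^*$-graph.
\end{theorem}

\begin{proof}
Let $L$ be an ABCT$^*$-function. We prove by induction on $k=d(u,v)\ge1$ that each pair $(u,v)$ is fair.

Let $x\notin I(u,v)$ and $\pi=x+(k+1)(u+v)$. Set $e=d(x,u)+d(x,v)-k\ge1$. Since $d(x,u)<k+e$, we have $F_\pi(x)-F_\pi(u)=(k+1)e-d(x,u)>0$. So $\pi+tx$ is balanced for $(x,u)$ for some $t>0$. If $x\in L(\pi)$, then $L(\pi+tx)=\{x\}$, contrary to (T$^*$). Hence $(u,v)$ is confining.

Let $z$ be a vertex with $\mu(\hat z)>0$. The profile $\hat z^+$ of Lemma~\ref{lem-confine} is balanced and supported on $\{u,v,z\}$, and $L(\hat z^+)$ meets $\{u,v\}$. By (T$^*$), it contains both $u$ and $v$, so $\hat z\in S_{uv}$. Thus $(u,v)$ is fair by Lemma~\ref{lem-step}, and $L=\Med$ by Lemma~\ref{lem-fair}.
\end{proof}

\subsection{Profiles of bounded length do not suffice}
The axioms (A), (B), and (C) already determine $L$ on the profiles with at most two distinct vertices, so the number three in (T$^*$) is optimal. We now show that the number of agents cannot be bounded, whatever the additional axiom is.

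\begin{proposition}\label{prop-bounded}
For each $n\ge1$, some finite planar bipartite graph has an ABC-function $L\ne\Med$ that agrees with $\Med$ on all integral profiles $\pi$ with $|\pi|\le n$.
\end{proposition}

\begin{proof}
Let $r=2n$. Take a cycle $C=(c_{-r},\ldots,c_r,y)$ of length $2r+2$ and a path $U=(u_{-1},u_0,u_1)$, and add the three edges $u_ic_i$. Set $D_\pi(x)=\pi(C)$ for $x\in U$ and $D_\pi(x)=\pi(U)$ for $x\in C$. Let $L(\pi)$ be the set of minimizers of $D_\pi$ in $\Med(\pi)$. Since $F_\pi$ and $D_\pi$ are linear in $\pi$, the function $L$ satisfies (A) and (C). The sets $U$ and $C$ are convex, so $D_{x+x'}$ is constant on $I(x,x')$, and (B) holds.

Let $\rho=(r+1)(u_{-1}+u_1)+2ry$. The function $F_\rho-2(r+1)^2$ vanishes at $u_{-1},u_1,y$. It equals $2r$ at $u_0$, $2r+2$ at $c_0$, and $2j$ at $c_{\pm j}$ for $1\le j\le r$. Since $\rho(U)>\rho(C)$, we get $y\in\Med(\rho)\setminus L(\rho)$.

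Now let $\pi$ be integral with $|\pi|\le n$. We show that $D_\pi$ is constant on $\Med(\pi)$. This is clear if $\pi(U)=\pi(C)$. If $\pi(U)<\pi(C)$, then $F_\pi(c_i)<F_\pi(u_i)$ for $i=-1,0,1$, so $\Med(\pi)\subseteq C$. Let $\pi(U)>\pi(C)$. For each $c_j$, the vertex $u$ of $U$ closest to $c_j$ lies in $I(c_j,u')$ for all $u'\in U$, and hence $F_\pi(u)<F_\pi(c_j)$. Finally,
\[
F_\pi(y)-F_\pi(u_1)\ge(r-1)\pi(U)-(r+1)\pi(C)\ge r+1-2\pi(U)>0.
\]
Thus $\Med(\pi)\subseteq U$.
\end{proof}

\section{Recognizing ABC-graphs}\label{sec:recognition}

In this section, $G$ is finite and $n=|V|$. We prove that the recognition of ABC-graphs is decidable and co-NP-hard.

\subsection{A linear representation of ABC-functions}
Both proofs use the representation of consistent rules as \emph{balance rules}, due to Pivato~\cite{Pivato}. We prove the version that we need. The space $\R^n$ is ordered lexicographically.

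\begin{lemma}\label{lem-linear}
For each ABC-function $L$, there are $\Q$-linear maps $\varphi_{uv}=-\varphi_{vu}:\Q^V\to\R^n$, $u\ne v$, such that for each profile $\pi$:
\begin{enumerate}[(1)]
\item $u\in L(\pi)$ if and only if $\varphi_{uv}(\pi)\ge0$ for all $v\ne u$;
\item if $u\in L(\pi)$, then $v\in L(\pi)$ if and only if $\varphi_{uv}(\pi)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the convex cone $D=K_u-K_v$. Suppose that $\alpha-\beta=\beta'-\alpha'$ with $\alpha,\alpha'\in K_u$ and $\beta,\beta'\in K_v$. Then $\alpha+\alpha'=\beta+\beta'$, and by (C) all four profiles belong to $K_u\cap K_v$. Hence $D\cap(-D)=S_{uv}$, and $D$ defines a partial order on $\Q^V/S_{uv}$. Extend it to a linear order compatible with addition. By Hahn's embedding theorem, the resulting ordered space embeds in $\R^n$. This gives a map $\varphi_{uv}$ with kernel $S_{uv}$ which is nonnegative on $K_u$ and nonpositive on $K_v$. Now (2) follows from Lemma~\ref{lem-span}. If $u\notin L(\pi)$ and $v\in L(\pi)$, then $\varphi_{vu}(\pi)>0$ by (2), which proves (1).
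\end{proof}

\subsection{Recognition is decidable}
Profiles are rational vectors, while the maps $\varphi_{uv}$ have real coefficients. For this reason, the decidability of the theory of real closed fields does not apply directly.

\begin{theorem}\label{th-decidable}
It is decidable whether a finite graph is an ABC-graph, and whether it is an ABCT-graph.
\end{theorem}

\begin{proof}
We show that both answers have finite certificates that can be verified by an algorithm; it then suffices to enumerate all possible certificates. We treat ABC-graphs. Since (T), like (B), concerns finitely many profiles, the proof for ABCT-graphs is the same.

Each cone $\{\pi:v\in\Med(\pi)\}$ is rational and polyhedral. Compute a finite set $\Pi$ of integral profiles containing generators of each of these cones. By (C), an ABC-function that agrees with $\Med$ on $\Pi$ equals $\Med$. For $N\ge\max_{\pi\in\Pi}|\pi|$, consider the functions on integral profiles of length at most $N$ that satisfy the axioms within this range and differ from $\Med$ on $\Pi$. By K\"onig's lemma, $G$ is an ABC-graph if and only if there is no such function for some $N$. This $N$ is the certificate of a positive answer.

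Now consider any family of linear maps $\varphi_{uv}=-\varphi_{vu}:\Q^V\to\R^n$, and define $L$ by Lemma~\ref{lem-linear}(1). If $L$ has nonempty values and satisfies Lemma~\ref{lem-linear}(2), then it satisfies (A) and (C). If moreover $L$ satisfies (B) and differs from $\Med$ on $\Pi$, we call the family a \emph{witness}. By Lemma~\ref{lem-linear}, $G$ has a witness if and only if it is not an ABC-graph.

Let $f_1,\ldots,f_m$ be the coordinates of all maps $\varphi_{uv}$, together with the forms $\pi\mapsto\pi(v)$. Being a witness means that certain sign vectors $\sigma$ of $(f_1,\ldots,f_m)$ are not attained on $\Q^V$, and that finitely many given profiles have suitable sign vectors. Let $R_\sigma\subseteq\Q^V$ be the common kernel of the $f_i$ with $\sigma_i=0$. By density, $\sigma$ is attained on $\Q^V$ if and only if its strict inequalities have a solution in the real span of $R_\sigma$. When all coefficients are algebraic, $R_\sigma$ is computable and this condition is decidable~\cite{BPR}. It remains to show that if a witness exists, then there is one with algebraic coefficients.

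Write the coefficients of a witness as rational combinations of $\Q$-linearly independent reals $\theta=(\theta_1,\ldots,\theta_s)$. Replacing $\theta$ by another linearly independent tuple $\theta'$ does not change the spaces $R_\sigma$. By quantifier elimination~\cite{BPR}, whether such a $\theta'$ gives a witness depends only on the signs at $\theta'$ of finitely many rational polynomials. So it suffices to find a ring homomorphism $\eta$ from $\Q[\theta]$ to the real algebraic numbers such that $\eta(\theta)$ is linearly independent and arbitrarily close to $\theta$.

Write $\Q(\theta)=\Q(\tau)(\alpha)$, where $\tau$ is a transcendence basis, and let $P$ be the minimal polynomial of $\alpha$ over $\Q(\tau)$. Choose $0\ne q\in\Q[\tau]$ such that the ring $A=\Q[\tau,1/q]$ contains the coefficients of $P$ and such that $A[\alpha]$ contains all $\theta_j$. Since $\alpha$ is a simple root, each real $\tau'$ close to $\tau$ yields a homomorphism $\eta:A[\alpha]\to\R$ with $\eta(\tau)=\tau'$ and $\eta(\alpha)$ close to $\alpha$. Let $\gamma$ be a nonzero rational combination of the $\theta_j$. Its norm over $\Q(\tau)$ is a multiple of $\gamma$ in $A[\alpha]$. It has the form $M(\tau)/q^e$, where $M$ is a nonzero rational polynomial of degree at most $D$, with $e$ and $D$ independent of $\gamma$. Choose $\tau'$ algebraic, with each coordinate of degree greater than $D$ over the field generated by the previous ones; such tuples are dense. Then $M(\tau')\ne0$, and so $\eta(\gamma)\ne0$, as required.
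\end{proof}

\subsection{Recognition is co-NP-hard}
A \emph{sign system} consists of variables and constraints. A constraint is a triple $(\lambda_1,\lambda_2,\lambda_3)$ of literals $\pm x$ on three distinct variables. A \emph{solution} assigns a value in $\{-1,0,1\}$ to each variable so that, in each constraint, either all literals are $0$ or both $1$ and $-1$ occur. The existence of a nonzero solution is a form of the sign-solvability problem proved NP-complete by Klee, Ladner, and Manber~\cite{KLM}. We need the following variant.

\begin{lemma}\label{lem-sign}
Given a 3-CNF formula $\Psi$ with three distinct variables per clause, one can construct in polynomial time a sign system, closed under negation of constraints, which has a nowhere-zero solution if $\Psi$ is satisfiable and only the zero solution otherwise.
\end{lemma}

\begin{proof}
Add new variables $g,y$, and a new variable $z$ for each clause. For each variable $x$ of $\Psi$, take the constraints $(x,y,g)$ and $(-x,y,g)$. For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$, take $(\lambda_1,\lambda_2,-z)$ and $(z,\lambda_3,-g)$. Finally, add for each constraint the one obtained by negating its three literals; this does not change the solutions.

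A satisfying assignment, with $1$ for true and $-1$ for false, extends to a solution by $g=1$, $y=-1$, and $z=\max\{\lambda_1,\lambda_2\}$. Conversely, consider a solution. If $g=0$, then $y=x=-x$ for each $x$, and it follows that all variables vanish. Otherwise, up to a global change of sign, $g=1$. Then each clause has a literal of value 1, so $\Psi$ is satisfiable.
\end{proof}

Fix such a system; each variable occurs in at least two constraints. We first construct an auxiliary graph $\Gamma$, whose vertices are called \emph{points}. For each constraint $(\lambda_1,\lambda_2,\lambda_3)$, take a new triangle $p_1p_2p_3$, whose \emph{corner} $p_i$ represents the occurrence $\lambda_i$. For each variable $x$, take a tree $T_x$ of maximum degree at most 3 whose leaves are the corners representing the occurrences of $x$ and whose other points are new. By subdividing edges, we ensure that any two leaves of $T_x$ are at distance greater than 12, and that $T_x$ has a proper coloring $\varepsilon$ by $\pm1$ with $\lambda_i=\varepsilon(p_i)x$ at each leaf. All points of $\Gamma$ have degree 2 or 3, and the only cycles of $\Gamma$ of length at most 5 are the triangles of the constraints.

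For a given constraint, let $e_i$ be the tree edge at $p_i$ and let $a_i=p_ip_{i-1}$, with indices modulo 3. Thus the edges at $p_i$ are $e_i,a_i,a_{i+1}$. The \emph{tied pairs} are the pairs $\{e_i,a_i\}$ and all pairs of edges meeting at a point that is not a corner. No tied pair lies in a triangle of $\Gamma$.

Let $G_0$ be the cone with apex $o$ over the line graph of $\Gamma$. Let $W$ be the cone over the Heawood graph, which is cubic and has girth 6. For each tied pair, ordered arbitrarily as $(u,v)$, glue to $G_0$ a new copy $W_{uv}$ of $W$ by identifying its apex with $u$ and another vertex with $v$. Call the resulting graph $G$. The graphs $G_0$ and $W$ have diameter 2 and no induced $C_4$ or $C_5$, so they are bridged. They are glued along edges, so each induced cycle of $G$ lies in one of them. Hence $G$ is bridged. It also has radius at most 2 and contains no $K_5$.

We associate with each vertex $z$ of $G$ a set $P(z)$ of points, viewing edges of $\Gamma$ as pairs of points. Set $P(o)=\varnothing$ and $P(e)=e$ for $e\in E(\Gamma)$. For $z\in W_{uv}\setminus\{u,v\}$, set $P(z)=u\cup v$ if $z\sim v$, and $P(z)=u$ otherwise. Then
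\begin{equation}\label{eq-dist}
d(z,e)-d(z,o)=1-|P(z)\cap e|\qquad\text{for all } z\in V(G),\ e\in E(\Gamma).
\end{equation}
Indeed, $d(e',e)=2-|e'\cap e|$ for $e'\in E(\Gamma)$. For $z\in W_{uv}\setminus\{u,v\}$, we have $d(z,o)=2$, and $d(z,e)$ equals $1+\min\{d(u,e),d(v,e)\}$ if $z\sim v$ and $1+d(u,e)$ otherwise.

\begin{lemma}\label{lem-sound}
If the sign system has only the zero solution, then $G$ is an ABC-graph.
\end{lemma}

\begin{proof}
Let $L$ be an ABC-function on $G$, with maps $\varphi_{uv}$ as in Lemma~\ref{lem-linear}. We have $\varphi_{uv}(u)>0$ and $\varphi_{uv}(u+v)=0$, and $\varphi_{uv}(w)=-\varphi_{uv}(w')$ for any two nonadjacent common neighbors $w,w'$ of $u$ and $v$. We will often use the rule
\begin{equation}\label{eq-rule}
v\in L(\pi)\ \text{ and }\ \varphi_{uv}(\pi)\ge0\quad\Longrightarrow\quad u\in L(\pi).
\end{equation}
Call an edge $uv$ of $G$ \emph{neutral} if $\varphi_{uv}(w)=0$ for all common neighbors $w$ of $u$ and $v$. By \eqref{eq-rule}, (T$^-$) holds for each triangle with two neutral sides. By Theorem~\ref{th-meshed}, it suffices to prove that all triangles have this property.

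The ends of an edge of $W_{uv}$ incident to the apex have three pairwise nonadjacent common neighbors in $W_{uv}$, and these are not adjacent to any other common neighbor. Hence all such edges are neutral. In particular, tied pairs are neutral.

We identify a set of vertices with the sum of its elements. For a point $p$, let $Q_p$ consist of $o$ and the edges of $\Gamma$ at $p$. For a given constraint, let $\Delta=\{a_1,a_2,a_3\}$.

\begin{claim}\label{claim-cliques}
We have $L(Q_p)\subseteq Q_p$, and both $L(\Delta+o)$ and $L(\Delta)$ are contained in $\Delta\cup\{o\}$.
\end{claim}

\begin{proof}
Let $Q$ be one of these cliques and let $x\in L(Q)\setminus Q$. Suppose that $d(x,u)<d(x,v)$ for some $u,v\in Q$. If $|Q|=3$, then Lemma~\ref{lem-basic}(1) gives $x\in L(u+(v+x))=\{u\}$. If $|Q|=4$ and $w$ is a third vertex of $Q$, it gives $x\in L((u+w)+(v+x))\subseteq\{u,w\}$. Both are impossible, so $x$ is equidistant from the vertices of $Q$.

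If $o\in Q$, then $|P(x)\cap e|=1$ for all $e\in Q\setminus\{o\}$ by \eqref{eq-dist}. This cannot hold for the three sides of a triangle. For $Q=Q_p$, recall that $P(x)$ is the point set of a path of length 1 or 2. It must therefore avoid $p$ and contain all neighbors of $p$. Then a tree edge at $p$ lies on a cycle of length at most 4, a contradiction. If $Q=\Delta$, then $P(x)$ contains all or none of $p_1,p_2,p_3$, hence none. Thus $o\in I(x,a_1)\cap I(x,a_2)$, and $x=o$ by Lemma~\ref{lem-basic}.
\end{proof}

For an edge $e=pq$ of $\Gamma$, let $t_p(e)$ be the sign of $\varphi_{eo}(e')$, where $e'\ne e$ is an edge at $p$. This sign does not depend on $e'$, and $t_q(e)=-t_p(e)$. Indeed, if $e$ is a tree edge, then no other edge at $p$ is adjacent to another edge at $q$. If $e=a_i$, then consecutive terms of $a_{i+1},e_{i-1},e_i,a_{i-1}$ are nonadjacent. It follows that $t_p(e)$ is also the sign of $\varphi_{eo}(Q_p)$.

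Let $\{e,e'\}$ be a tied pair at $p$. Then $\varphi_{ee'}(Q_p)=0$, so $L(Q_p)$ contains both or none of $e,e'$. By Lemma~\ref{lem-linear},
\begin{equation}\label{eq-tied}
L(Q_p)\cap\{o,e,e'\}\ne\varnothing\quad\Longrightarrow\quad t_p(e)=t_p(e').
\end{equation}
If $p$ is not a corner, then all pairs at $p$ are tied. So $t_p(e)$ does not depend on $e$, by Claim~\ref{claim-cliques} and \eqref{eq-tied}. Consequently, $\varepsilon(p)t_p(e)$ has the same value $\xi(x)$ for all edges $e$ of $T_x$ and all $p\in e$. Under the assignment $\xi$, the literal $\lambda_i$ of a constraint has the value $l_i=t_{p_i}(e_i)$. Set $s_i=t_{p_i}(a_i)$, so that $t_{p_i}(a_{i+1})=-s_{i+1}$.

\begin{claim}\label{claim-triangle}
If $s_1,s_2,s_3$ are all nonnegative or all nonpositive, then they vanish and the three edges $a_ia_{i+1}$ of $G$ are neutral.
\end{claim}

\begin{proof}
We have $\varphi_{a_io}(a_{i-1}+a_{i+1})=0$. Hence $\varphi_{a_io}(\Delta+o)=0$ and $\varphi_{a_io}(\Delta)>0$. By Claim~\ref{claim-cliques}, $L(\Delta+o)=\Delta\cup\{o\}$ and $L(\Delta)\subseteq\Delta$. Let $\varphi_i=\varphi_{a_ia_{i+1}}$. The common neighbors of $a_i$ and $a_{i+1}$ are $o,e_i,a_{i-1}$. Since $\varphi_i(\Delta+o)=0$ and $e_i\nsim a_{i-1}$, we get
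\[
\varphi_i(o)=\varphi_i(e_i)=-\varphi_i(a_{i-1})=-\varphi_i(\Delta),\qquad \varphi_i(Q_{p_i})=-2\varphi_i(\Delta).
\]
On $Q_{p_i}$, the maps $\varphi_{e_ia_i}$, $\varphi_{a_io}$, $\varphi_{oa_{i+1}}$ have signs $0$, $s_i$, $s_{i+1}$. If all $s_i\ge0$, then Claim~\ref{claim-cliques} and \eqref{eq-rule} give $a_i\in L(Q_{p_i})$, so $\varphi_i(\Delta)\le0$ for all $i$. If all $s_i\le0$, they give $a_{i+1}\in L(Q_{p_i})$, so $\varphi_i(\Delta)\ge0$ for all $i$. In both cases, applying \eqref{eq-rule} around the triangle shows that $L(\Delta)=\Delta$. Thus $\varphi_i(\Delta)=0$ and $a_ia_{i+1}$ is neutral. Moreover, $L(Q_{p_i})$ contains both $a_i$ and $a_{i+1}$, so $s_i\ge0\ge s_{i+1}$ for all $i$.
\end{proof}

Suppose that $l_1,l_2,l_3\ge0$ in some constraint. If $s_{i+1}\ge0$, then $L(Q_{p_i})\ne\{a_{i+1}\}$ by \eqref{eq-rule}, so $s_i=l_i\ge0$ by \eqref{eq-tied}. By Claim~\ref{claim-triangle}, the $s_i$ are not all negative. Going around the triangle, we obtain $s_i=l_i\ge0$ for all $i$, and then $s_i=l_i=0$ by the same claim. Since the system is closed under negation, this shows that $\xi$ is a solution. Hence $\xi=0$, and the preceding argument applies to every constraint.

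Therefore all signs $t_p(e)$ vanish, and all edges of $G$ at $o$ are neutral. So are all edges of the line graph, except possibly those of the form $e_ia_{i+1}$, and a triangle contains at most one of these. Each triangle of $W_{uv}$ contains the apex of $W_{uv}$. Thus every triangle of $G$ has two neutral sides.
\end{proof}

For the converse, we break ties between medians using weights on the points. These weights are defined only locally. This suffices because, for each profile, the medians that need to be compared lie in a small part of $\Gamma$.

\begin{lemma}\label{lem-complete}
If the sign system has a nowhere-zero solution $\xi$, then $G$ is not an ABC-graph.
\end{lemma}

\begin{proof}
The \emph{chart} of a constraint is the subgraph of $\Gamma$ formed by its triangle and the trees of its three variables. A ball of radius 6 in $\Gamma$ meets at most one triangle, so it induces a subgraph of some chart.

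On each chart we define rational weights $\omega$. The values $l_1,l_2,l_3\in\{\pm1\}$ of the literals are not all equal, so we can choose the $\omega(p_i)$ such that $\omega(p_i)-\omega(p_{i-1})$ has sign $l_i$. On the tree containing $p_i$, let $\omega$ equal $\omega(p_i)$ on the color class of $p_i$ and $\omega(p_{i-1})$ on the other class. Then $\omega(q)=\omega(r)$ for each tied pair $\{pq,pr\}$ of the chart. On each tree $T_x$ of the chart, $\omega$ is an increasing affine function of $\xi(x)\varepsilon$. A connected subgraph of two distinct charts lies in one tree, so on it the two weights differ by a transformation $\omega\mapsto\alpha\omega+\beta$ with $\alpha>0$.

Let $Z(o)$ be empty, let $Z(e)$ be the edge $e$ for $e\in E(\Gamma)$, and let $Z(y)$ be the path formed by $u$ and $v$ for $y\in W_{uv}\setminus\{u,v\}$. A chart \emph{covers} a vertex $x$ of $G$ if it contains $Z(x)$ as a subgraph. Given a chart, we define $c(x,z)$ for all covered vertices $x$ and all vertices $z$ by
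\begin{gather*}
c(o,z)=0,\qquad c(e,z)=\sum_{p\in e}\omega(p)\bigl(\tfrac12-\mathbf{1}_{p\in P(z)}\bigr),\\
c(y,z)=c(u,z)+\omega(q)\bigl(d(y,z)-d(u,z)\bigr),
\end{gather*}
where $y\in W_{uv}\setminus\{u,v\}$, $u=pq$, and $v=pr$. Set $c_\pi(x)=\sum_z\pi(z)c(x,z)$. By \eqref{eq-dist}, replacing $\omega$ by $\alpha\omega+\beta$ replaces $c_\pi(x)$ by $\alpha c_\pi(x)+\beta(F_\pi(x)-F_\pi(o))$.

\begin{claim}\label{claim-length}
For each edge $xx'$ of $G$ with covered ends, there is a number $\ell$ such that $c(x,z)-c(x',z)=\ell\cdot(d(x,z)-d(x',z))$ whenever $d(x,z)\ne d(x',z)$.
\end{claim}

\begin{proof}
If $x,x'\in G_0$, then the symmetric difference of $P(x)$ and $P(x')$ consists of two points $q,r$. We have $c(x,z)-c(x',z)=\pm\frac12\omega(q)\pm\frac12\omega(r)$ and $d(x,z)-d(x',z)=\pm\frac12\pm\frac12$, with the same signs. So we can take $\ell=(\omega(q)+\omega(r))/2$. For a tied pair, $\omega(q)=\omega(r)$ and the equality holds for all $z$. Therefore the formula defining $c(y,z)$ is valid for all $y\in W_{uv}$, and we can take $\ell=\omega(q)$ for all edges of $W_{uv}$.
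\end{proof}

For $x\neq o$, let $Y(x)$ be the set of vertices $z$ such that $P(z)$ meets $Z(x)$. If $z\notin Y(x)$, then $o\in I(z,x)$. This follows from \eqref{eq-dist}, applied to $x$ if $x\in E(\Gamma)$ and to $u$ and $v$ if $x\in W_{uv}\setminus\{u,v\}$. Hence
\begin{equation}\label{eq-majority}
F_\pi(x)-F_\pi(o)\ge d(o,x)\bigl(|\pi|-2\pi(Y(x))\bigr).
\end{equation}
So each $x\in\Med(\pi)\setminus\{o\}$ satisfies $\pi(Y(x))\ge|\pi|/2$. We call $x$ \emph{strong} if this inequality is strict; the vertex $o$ is never strong.

If $x\in\Med(\pi)$ is not strong, then $c_\pi(x)=0$ in each chart covering $x$. This is clear for $x=o$. Otherwise, equality holds in \eqref{eq-majority}, so $x\in I(z,o)$ for one half of the weight of $\pi$ and $o\in I(z,x)$ for the other half. Apply Claim~\ref{claim-length} along the shortest path $(o,x)$ or $(o,u,x)$. It shows that $c(x,z)$ is constant on each half, with opposite values.

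Call $x$ and $x'$ \emph{close} if one of them is $o$ or if $Z(x)$ and $Z(x')$ are at distance at most 2 in $\Gamma$. For each close pair, fix a connected subgraph $Z(x,x')=Z(x',x)$ consisting of $Z(x)$, $Z(x')$, and, if both are nonempty, a shortest path between them. It lies in a ball of radius 6. Fix a chart containing it, and set $\psi_{xx'}(\pi)=c_\pi(x')-c_\pi(x)$. If $x,x'\in\Med(\pi)$, then the sign of $\psi_{xx'}(\pi)$ does not depend on the chart chosen. If $x$ and $x'$ are not close, set $\psi_{xx'}=0$.

\begin{claim}\label{claim-potential}
For each profile $\pi$, there is a function $h$ on $\Med(\pi)$ such that $\psi_{xx'}(\pi)$ has the sign of $h(x')-h(x)$ for all $x,x'\in\Med(\pi)$. Moreover, either $h=0$, or $h=c_\pi$ for a chart covering $\Med(\pi)$.
\end{claim}

\begin{proof}
If no median is strong, take $h=0$. Let $x_0$ be a strong median. For each median $x\ne o$, the sets $Y(x_0)$ and $Y(x)$ intersect. Since each $P(z)$ has diameter at most 2, the vertices $x_0$ and $x$ are close. Choose a point $p$ at distance at most 1 from all points of $Z(x_0)$. For all medians $x$, the subgraph $Z(x)$ lies within distance 5 of $p$. For all close medians $x,x'$, the subgraph $Z(x,x')$ lies within distance 6 of $p$. So one chart contains all these subgraphs, and its function $h=c_\pi$ gives the right sign for close pairs. If two medians are not close, then neither is strong, so $h$ vanishes at both.
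\end{proof}

Define
\[
L(\pi)=\{x\in\Med(\pi):\psi_{xx'}(\pi)\ge0\text{ for all }x'\in\Med(\pi)\}.
\]
This is the set of minimizers of $h$, so it is nonempty. Axiom (A) is clear. For $\pi=z+z'$, Claims~\ref{claim-length} and~\ref{claim-potential} show that $h$ is constant along each shortest $(z,z')$-path, which gives (B). To prove (C), let $x\in L(\pi)\cap L(\rho)$. Then $\Med(\pi+\rho)=\Med(\pi)\cap\Med(\rho)$. For each $x'$ in this set, the linear form $\psi_{xx'}$ is nonnegative on $\pi$ and on $\rho$. Hence $x\in L(\pi+\rho)$. Moreover, $x'\in L(\pi+\rho)$ if and only if $\psi_{xx'}$ vanishes on both $\pi$ and $\rho$, i.e., if and only if $x'\in L(\pi)\cap L(\rho)$.

Finally, let $e=pq$ and $e'=pr$ be two edges of a tree $T_x$, and let $\pi=o+e+e'$. Then $\Med(\pi)=\{o,e,e'\}$, while $c_\pi(e)-c_\pi(o)=(\omega(q)-\omega(p))/2\ne0$. Thus $L\ne\Med$.
\end{proof}

By Lemmas~\ref{lem-sign}, \ref{lem-sound}, and~\ref{lem-complete}, $G$ is an ABC-graph if and only if $\Psi$ is unsatisfiable. Since $G$ is constructed in polynomial time, we have proved the following result.

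\begin{theorem}\label{th-hard}
Recognizing ABC-graphs is co-NP-hard, even among $K_5$-free bridged graphs of radius at most $2$.
\end{theorem}

\section{Perspectives}

The ABC-problem has two parts. The search for additional axioms has a positive answer: none is needed for modular graphs, (T) suffices for meshed graphs, and (T$^*$) suffices for all graphs. For the description of ABC-graphs, we obtained an algorithm but no structural characterization, and Theorem~\ref{th-hard} limits what such a characterization could be. The contrast with (T) is sharp for bridged graphs, all of which are ABCT-graphs.

The proof of Theorem~\ref{th-decidable} gives no bound on the running time, so the exact complexity remains open. Our reduction relies on triangles, and it says nothing about bipartite graphs, where the ABC-graphs strictly contain the modular graphs by Proposition~\ref{prop-bipartite}. We also leave open the question from~\cite{ABCT} of whether a graph is an ABC-graph exactly when its 2-connected components are.

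\begin{question}
Is the recognition of ABC-graphs in co-NP? Can bipartite ABC-graphs, or ABCT-graphs, be recognized in polynomial time?
\end{question}

\end{document}
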